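\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsmath,times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\cS}{\mathcal S}
\newcommand{\T}{\mathsf T}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Elation generalised hexagons of order $(s,s^3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finite generalised hexagon of order $(s,s^3)$ with an elation point is classical: $s$ is a prime power, and the hexagon is the dual of a twisted triality hexagon.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{generalised hexagon} is a geometry of points and lines whose incidence graph has diameter $6$ and girth $12$. It has \emph{order} $(s,t)$ if there are $s+1$ points on every line and $t+1$ lines on every point. We always take $s$ and $t$ to be finite and at least $2$, in which case $st$ is a square \cite{FH} and $t\le s^3$ \cite{HR}. The only known examples are the \emph{classical} ones: the split Cayley hexagons of order $(q,q)$, the twisted triality hexagons $\T(q^3,q)$, and their duals. Whether others exist is a long-standing open problem. Most of the known non-classical generalised \emph{quadrangles} were found as coset geometries of an elation group, by a method that Kantor \cite{Kantor} drew from the classical hexagons. It is therefore natural to ask whether an \emph{elation generalised hexagon} (see Section~\ref{background}) can be non-classical. We settle this question for the extremal order $t=s^3$.

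For quadrangles, Bloemen, Thas and Van Maldeghem \cite{BTvM} showed that an elation quadrangle with $s$ prime is classical. Bamberg, Penttila and Schneider \cite{BPS} dealt with $t$ prime. They force the elation group of a quadrangle of order $(p^2,p)$ to be extraspecial, and then recognise the quadrangle in the symplectic space given by the commutator map. What appears there is the large class of flock quadrangles. The dual $\T(q,q^3)$ of the twisted triality hexagon also lives in a Heisenberg group (see \cite{BL,CC}), so one might expect a similar class of hexagons. The characterisations of this hexagon known to us assume much more than one elation point: the Moufang condition (see \cite{HVM}), a distance-transitive group \cite{BVM}, a regulus condition throughout the hexagon \cite{Ronan}, or a classical subhexagon whose long root elations extend \cite{DOV}. The exception is $s=2$, where Cohen and Tits \cite{CT} need no group at all. For octagons, the elation problem was solved in the single order $(2,4)$ in \cite{COS}. Our main result is the following.

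\begin{thm}\label{main}
If $\cS$ is an elation generalised hexagon of order $(s,s^3)$, then $s$ is a prime power $q$ and $\cS$ is isomorphic to $\T(q,q^3)$.
\end{thm}

\begin{cor}\label{prime}
If $p$ is a prime and $t\ne p$, then an elation generalised hexagon of order $(p,t)$ is isomorphic to $\T(p,p^3)$.
\end{cor}

Nothing is assumed about the arithmetic of $s$ or the structure of the elation group. Our method depends on equality in the bound $t\le s^3$, and it leaves open the case of an elation point in a hexagon of order $(s,s)$ or $(t^3,t)$.

We follow the two-stage plan of \cite{BPS}, first identifying the group and then working in its symplectic space. The analysis of groups of order $p^5$ is not available here, and a character argument takes its place. The first stage gives the next result.

\begin{thm}\label{group}
If $G$ is the elation group of an elation generalised hexagon of order $(s,s^3)$, then $s$ is a prime power $q$ and $G$ is the Heisenberg group of order $q^9$ over $\F_q$.
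\end{thm}

Section~\ref{background} contains the definitions, and Section~\ref{extremal} studies central elations of extremal hexagons. Theorem~\ref{group} is proved in Section~\ref{proofgroup}. In Section~\ref{ovals} we find ovals inside the Heisenberg group, and in Section~\ref{proofs} we use them to prove Theorem~\ref{main}.

Our groups act on the right, $[a,b]=a^{-1}b^{-1}ab$, and $1_H^G$ is the permutation character of $G$ on the cosets of $H$. Recall that $\langle 1_H^G,1_K^G\rangle=1$ when $G=HK$. A polynomial over $\F_q$ is \emph{reduced} if its degree in each variable is less than $q$. Every function $\F_q^n\to\F_q$ is given by a unique reduced polynomial.

\section{Generalised Hexagons and Kantor Families}\label{background}

\subsection*{The basics}

Distances are measured in the incidence graph, and elements at distance $6$ are \emph{opposite}. A path of length at most $6$ is a shortest path, and it is the only one if its length is less than $6$. In particular, a point at distance $5$ from a line is at distance $4$ from one point of the line and is opposite the rest.

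A hexagon $\cS$ of order $(s,t)$ is an \emph{elation generalised hexagon}, with \emph{elation point} $P$ and \emph{elation group} $G$, if $G$ is a group of collineations that fixes every line on $P$ and is regular on the $s^3t^2$ points opposite $P$. The classical hexagons are examples, with $G$ the unipotent radical of a point stabiliser.

\subsection*{Kantor families}

Fix a point $o$ opposite $P$. Each of the $t+1$ lines $L_i$ on $P$ lies on a unique path
$$P,\ L_i,\ c_i,\ N_i,\ b_i,\ M_i,\ o.$$
The \emph{branch} $i$ consists of the elements at distance $1,\dots,5$ from $P$ whose shortest path from $P$ begins with $L_i$. The group $G$ is transitive on the elements of a branch at a given distance from $P$. Hence the stabilisers
$$A_i\le B_i\le C_i\le D_i$$
of $M_i$, $b_i$, $N_i$, $c_i$ have orders $s$, $st$, $s^2t$, $s^2t^2$. These chains are the analogue of a Kantor family, and $\cS$ is determined by them as a coset geometry.

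\begin{lem}\label{family}
Let $i\ne j$.
\begin{enumerate}
\item[(i)] Only the identity of $G$ fixes an element of branch $i$ and an element of branch $j$ whose distances from $P$ add up to $7$. In particular, $C_i\cap B_j=D_i\cap A_j=1$ and $G=C_iB_j=D_iA_j$.
\item[(ii)] No non-trivial element of $A_i$ commutes with a non-trivial element of $A_j$.
\item[(iii)] $G\setminus D_i$ is the disjoint union of the cosets $C_ia$, where $1\ne a\in A_k$ and $k\ne i$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The path of length $7$ through $P$ and the shortest path between the two elements form a $12$-cycle. This cycle is fixed elementwise, and it contains a point opposite $P$.

(ii) If $a$ and $a'$ were such elements, then $o,o^a,o^{aa'},o^{a'}$ would form a quadrangle.

(iii) By (i), these cosets lie outside $D_i$, and those with the same $k$ are distinct. If $C_ia=C_ia'$ with $a$ and $a'$ from different subgroups $A_k$, then the path from $o^a$ to $o^{a'}$ through $o$, together with the paths from these points to $N_i^a$, contains a cycle of length at most $10$. So there are $t(s-1)$ distinct cosets, and they fill $G\setminus D_i$.
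\end{proof}

\subsection*{Heisenberg groups}

Let $U$ be a $4$-dimensional vector space over $\F_q$ with dual $U^*$. The \emph{Heisenberg group} of order $q^9$ is the set $U\times U^*\times\F_q$ with multiplication
\begin{equation}\label{heis}
(u,\xi,z)(u',\xi',z')=(u+u',\ \xi+\xi',\ z+z'+\xi(u')).
\end{equation}

\section{Extremal Hexagons and Central Elations}\label{extremal}

In this section $\cS$ is any generalised hexagon of order $(q,q^3)$, where $q\ge2$ is an integer. Let $E$ be the eigenspace of the collinearity graph for the eigenvalue $-t-1$. By \cite[\S6.5]{BCN},
$$\dim E=\frac{s^3(s^2t^2+st+1)}{s^2+st+t^2}=q^5-q^3+q,$$
and the points $x$ project to vectors $\hat x\in E$ which, after scaling, satisfy $\langle\hat x,\hat x'\rangle=(-1/q)^m$ when $x$ and $x'$ are at distance $2m$. The vectors of the points on a line add up to $0$.

Fix a point $c$. If $N$ is a line at distance $1$ or $3$ from $c$, we call the $q$ points of $N$ farthest from $c$ its \emph{outer points}. Their vectors are independent, so their differences span a space $E_N$ of dimension $q-1$. Let $E_c$ be spanned by $\hat c$ and the spaces $E_L$ with $L$ on $c$. The first lemma is a form of the equality case of the Haemers--Roos bound; compare \cite{DeBruyn,Haemers,HR}.

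\begin{lem}\label{decomp}
For each line $L$ on $c$, the space $E$ is the orthogonal direct sum of $E_c$ and the $q^4$ spaces $E_N$, where $N\ne L$ meets $L$ in a point other than $c$.
\end{lem}

\begin{proof}
Consider these lines $N$ and the lines on $c$. For any two of them, suitably ordered, each outer point of the first is equidistant from all outer points of the second. The point $c$ is equidistant from the outer points of each of them. So the corresponding spaces and $\langle\hat c\rangle$ are mutually orthogonal. Their dimensions add up to $1+(q^3+1+q^4)(q-1)=\dim E$.
\end{proof}

A \emph{central group} at $c$ is a group $Z$ of $q$ collineations that fixes every element within distance $3$ of $c$, and is regular on the outer points of every line at distance $3$ from $c$. Assume for the rest of the section that such a group is given.

Let $X$ be the set of $Z$-orbits on the points opposite $c$. Each orbit consists of $q$ pairwise opposite points, so $|X|=q^8$. Two orbits are \emph{adjacent} if they contain collinear points. For $x$ opposite $c$ and $L$ on $c$, the \emph{coordinate} $x_L$ is the point of $L$ nearest to $x$. Let $n(x,x')$ be the number of lines $L$ on $c$ with $x_L=x'_L$. Coordinates depend only on the orbit, and $n(x,x')=1$ for adjacent orbits.

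\begin{lem}\label{count}
If $x$ and $x'$ lie in distinct non-adjacent orbits of $X$, then
$$n(x,x')=q^2-q+1+q\nu,$$
where $\nu=\nu(x,x')$ is the number of points of $x^Z$ at distance $4$ from $x'$.
\end{lem}

\begin{proof}
By Lemma~\ref{decomp}, the fixed space of $Z$ is $E_c$. So the orthogonal projection $\pi$ onto $E_c$ is the average over $Z$, and
$$\langle\pi\hat x,\hat x'\rangle=q^{-1}\bigl(\nu q^{-2}-(q-\nu)q^{-3}\bigr).$$
For an outer point $y$ of a line $L$ on $c$, put $e_y=\hat y+\hat c/q\in E_L$. If $y'$ is also an outer point of $L$, then $\langle e_y,e_{y'}\rangle=(q+1)(q\delta_{yy'}-1)/q^2$. Taking inner products with $\hat c$ and the $e_y$ shows that $\pi\hat x=-q^{-3}\hat c+q^{-2}\sum_Le_{x_L}$. Therefore
$$\langle\pi\hat x,\hat x'\rangle=q^{-6}\bigl(1+(q+1)(q\,n(x,x')-q^3-1)\bigr).$$
Comparing the two expressions gives the result.
\end{proof}

Let $N$ be a line at distance $3$ from $c$, meeting the line $L$ on $c$. Write $X_N$ for the set of orbits in $X$ whose points are at distance $3$ from $N$. If $b$ is an outer point of $N$, then $X_N$ is represented by the $q^4$ points off $N$ that are collinear with $b$.

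\begin{lem}\label{array}
\begin{enumerate}
\item[(i)] Two distinct such representatives have $n=1$ if they are collinear, and $n=q^2+1$ otherwise.
\item[(ii)] Any two coordinates other than $x_L$ take all $q^2$ pairs of values equally often on $X_N$.
\end{enumerate}
\end{lem}

\begin{proof}
If the representatives $x$ and $x'$ are not collinear, then they are at distance $4$, while $x^z$ is opposite $x'$ for $1\ne z\in Z$. So $\nu=1$, which proves (i). Now sum over all ordered pairs in $X_N$, including equal ones:
$$\sum(n-1)(n-2)=q^4\bigl(q^3(q^3-1)+(q^4-q)q^2(q^2-1)\bigr)=q^3(q^3-1)\,q^6.$$
The left side counts agreements in the $q^3(q^3-1)$ ordered pairs of distinct coordinates other than $x_L$. By the Cauchy--Schwarz inequality, each pair of coordinates contributes at least $q^6$, with equality only if it is uniformly distributed.
\end{proof}

\begin{lem}\label{two}
In Lemma~\ref{count}, we always have $\nu\le2$.
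\end{lem}

\begin{proof}
For fixed $L$, the sets $X_N$ partition $X$, and each value of $x_L$ belongs to $q^3$ of them. By Lemma~\ref{array}(ii), any three coordinates are therefore uniformly distributed on $X$. Fix $x$ and let $x'$ range over $X$. Then $n(x,x')$ has the same first three moments as the binomial distribution with parameters $q^3+1$ and $1/q$. With $u=n(x,x')-q^2-1$, this gives
$$\sum_{x'\in X}(u^3-q^2u)=-q^7(q-1)(q^2-q+1).$$
The orbit of $x$ has $u=q^3-q^2$, and the $(q^3+1)(q-1)$ adjacent orbits have $u=-q^2$. Together they contribute
$$q^4(q-1)\bigl(q^2(q-1)^2-1-(q^3+1)(q^2-1)\bigr),$$
which is the whole sum. Every other orbit has $u=q(\nu-1)$ and contributes $q^3\nu(\nu-1)(\nu-2)\ge0$. All these contributions must vanish.
\end{proof}

\section{The Proof of Theorem \ref{group}}\label{proofgroup}

From now on $\cS$ is an elation generalised hexagon of order $(q,q^3)$, where $q$ is not yet known to be a prime power. The groups $A_i,B_i,C_i,D_i,G$ have orders $q,q^4,q^5,q^8,q^9$. We begin with a character argument; for the use of characters with Kantor families of quadrangles, see \cite{Feng}.

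\begin{lem}\label{centre}
The group $G$ has a normal subgroup $Z$ that is a central group at $P$. Moreover, $C_i=B_iZ$ and $B_i\cap Z=1$ for all $i$.
\end{lem}

\begin{proof}
Put $\beta_i=1_{B_i}^G$ and $\gamma_i=1_{C_i}^G$, and let $\mu$ be the character of $G$ on $E_P^\perp$. Lemma~\ref{decomp} shows that $\mu=\beta_i-\gamma_i$ for \emph{every} $i$. For $i\ne j$, Lemma~\ref{family}(i) gives $\langle\beta_i,\beta_j\rangle=q$ and $\langle\beta_i,\gamma_j\rangle=\langle\gamma_i,\gamma_j\rangle=1$. Hence $\langle\mu,\mu\rangle=q-1$. We also have $\langle\mu,1\rangle=0$ and $\mu(1)=q^4(q-1)$, so
$$\sum_{g\ne1}\mu(g)\bigl(\mu(g)+q^4\bigr)=q^9(q-1)-q^4(q-1)\,q^5=0.$$
Let $g\ne1$. If $\beta_i(g)>0$ for some $i$, then $\beta_j(g)=\gamma_j(g)=0$ for $j\ne i$, and so $\mu(g)=0$. Otherwise $\mu(g)=-\gamma_i(g)$ for all $i$. Thus $-q^4\le\mu(g)\le0$, and the displayed sum forces $\mu(g)\in\{0,-q^4\}$. Since $\langle\mu,1\rangle=0$, exactly $q-1$ elements have $\mu(g)=-q^4$.

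These elements fix every line at distance $3$ from $P$ and no point at distance $4$. Conversely, a non-trivial element that fixes all those lines has $\beta_i(g)=0$ by Lemma~\ref{family}(i), so it is one of them. The kernel $Z$ of the action of $G$ on those lines therefore has the required properties.
\end{proof}

We use a bar for images in $W=G/Z$, and we apply Section~\ref{extremal} with $c=P$. Note that $n(o,o^g)$ is the number of $j$ with $g\in D_j$.

\begin{lem}\label{abelian}
Each $D_j$ is normal in $G$, the intersection of the $D_j$ is $Z$, and $W$ is abelian.
\end{lem}

\begin{proof}
Fix $i$, and put $C=\bar C_i$, $A=\bar A_i$ and $H_j=C\cap\bar D_j$ for $j\ne i$. The group $C$ is regular on $X_{N_i}$. By Lemma~\ref{array}(ii), we have $|H_j|=q^3$ and $C=H_jH_k$ for $j\ne k$. Also $H_j\cap A=1$, so $C=H_jA$. By Lemma~\ref{array}(i), each element of $C\setminus A$ lies in exactly $q^2$ of the $H_j$.

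For $H\le C$, let $e_H\in\mathbb QC$ be the average of the elements of $H$, and put $f_j=e_{H_j}-e_C$. The count just made says that
$$1=e_A+\sum_{j\ne i}f_j.$$
For $g\in C$ and $j\ne k$, the factorisations above give $f_jgf_k=f_jge_A=e_Agf_j=0$. Hence $f_jg=f_jgf_j=gf_j$. So all the $e_{H_j}$, and therefore $e_A$, are central in $\mathbb QC$. It follows that $H_j$ and $A$ are normal in $C$, and $C=A\times H_j$. Since $C=H_jH_k$ centralises $A$, the group $A_i\cong A$ is abelian.

Now fix $j$, and let $\Pi$ be the group induced by $G$ on the $q$ outer points of $L_j$. For $i\ne j$, the group $C_i$ is transitive on these points and has a normal point stabiliser, so it induces a regular subgroup $\Pi_i$. We have $\Pi=\Pi_i\Pi_k$ for distinct $i,k\ne j$, whence $|\Pi|\le q^2$. Suppose that $|\Pi|>q$. Then each of the $q^3$ characters $1_{\Pi_i}^\Pi$ has a non-trivial irreducible constituent, and no two of them share one. This is impossible in a group of order at most $q^2$.

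So $\Pi$ is regular, $D_j$ is normal, and $G/D_j\cong A_i$ is abelian. Finally, if $g\notin Z$, then $n(o,o^g)\le q^2+q+1<q^3+1$ by Lemmas~\ref{count} and~\ref{two}. Thus the $D_j$ intersect in $Z$.
\end{proof}

\begin{lem}\label{commutators}
The subgroup $Z$ is central in $G$, the groups $A_jZ$ are elementary abelian, and every non-trivial element of $A_j$ has centraliser $D_j$.
\end{lem}

\begin{proof}
Let $1\ne a\in A_j$ and $k\ne j$. By Lemma~\ref{family}(ii), the map $a'\mapsto a^{a'}$ is a bijection from $A_k$ to $aZ$. Hence $Z$ and the conjugates $A_j^{a'}$ partition $A_jZ$, a group of order $q^2$, into $q+1$ subgroups of order $q$. Such a group is elementary abelian \cite{Andre}. Every element of $Z$ has the form $[a,a']$ with $a'\in A_k$. Conjugation by an element of $G$ multiplies $a$ and $a'$ by elements of $Z$, and these commute with $a$, with $a'$ and with each other. So it fixes $[a,a']$, and $Z$ is central.

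Now $B_j\cong\bar C_j$ is abelian, and hence so is $C_j$. If $g\notin D_j$, then $g\in C_ja'$ for some $1\ne a'\in A_l$ with $l\ne j$, by Lemma~\ref{family}(iii). So $[a,g]=[a,a']\ne1$. The centraliser of $a$ therefore lies in $D_j$, and its index in $G$ is at most $|Z|=q$.
\end{proof}

Thus $q$ is a power of a prime $p$. The group $W$ embeds in the product of the groups $G/D_j$, so it is elementary abelian. We write $W$ and $Z$ additively and put $\omega(\bar g,\bar h)=[g,h]$. The next proof adapts the usual argument for the kernel of a translation quadrangle \cite[\S8.5]{FGQ}.

\begin{lem}\label{field}
We can identify $Z$ with $\F_q$, and make $W$ an $\F_q$-space, in such a way that $\omega$ is a non-degenerate alternating $\F_q$-bilinear form and all the $\bar A_j$, $\bar C_j$, $\bar D_j$ are subspaces. Moreover, $\bar A_j^\perp=\bar D_j$ and $\bar C_j^\perp=\bar C_j$.
\end{lem}

\begin{proof}
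By Lemma~\ref{commutators}, $\omega(\bar A_j,w)$ is $0$ if $w\in\bar D_j$, and is all of $Z$ otherwise. Let $\psi:Z\to\F_p$ be a non-zero additive map. With respect to the form $\psi\omega$ we then have $\bar A_j^\perp=\bar D_j$. As the $\bar D_j$ intersect trivially, this form is non-degenerate and the $\bar A_j$ generate $W$. Comparing orders gives $\bar D_j^\perp=\bar A_j$ and $\bar C_j^\perp=\bar C_j$.

Fix one such map $\psi_0$. For each additive $\psi:Z\to\F_p$, define an endomorphism $\theta_\psi$ of $W$ by
$$\psi\omega(w,w')=\psi_0\omega(\theta_\psi w,w').$$
The map $\psi\mapsto\theta_\psi$ is additive, and $\theta_\psi$ is invertible for $\psi\ne0$. The perpendicular spaces found above do not depend on $\psi$. So each $\theta_\psi$ lies in the ring $\mathbb K$ of endomorphisms that preserve all the $\bar A_j$, $\bar C_j$ and $\bar D_j$.

Suppose that $\theta\in\mathbb K$ kills a non-zero $a\in\bar A_j$. Let $a'\in\bar A_k$ with $k\ne j$, and choose $i\ne j,k$. By Lemma~\ref{family}(iii), the element $a+a'$ lies in $\bar D_i$, or in $\bar C_i+\bar A_l$ for some $l\ne i,k$. Each of these subgroups meets $\bar A_k$ trivially, so $\theta a'=\theta(a+a')=0$. Thus $\theta$ kills every $\bar A_k$ with $k\ne j$. Repeating the argument, it also kills $\bar A_j$, and so $\theta=0$.

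It follows that $|\mathbb K|\le|\bar A_j|=q$. Hence $\mathbb K$ consists of the $\theta_\psi$. It is a finite division ring, and so is the field $\F_q$. Identify $Z$ with $\mathbb K$ by requiring that $\psi(z)=\Tr(\theta_\psi z)$ for all $\psi$, where $\Tr$ is the absolute trace. For $\theta,\theta'\in\mathbb K$ we get
$$\Tr\bigl(\theta\,\omega(\theta'w,w')\bigr)=\psi_0\omega(\theta\theta'w,w')=\Tr\bigl(\theta\theta'\,\omega(w,w')\bigr).$$
So $\omega$ is $\F_q$-linear in its first argument, and therefore in both.
\end{proof}

Choose two indices and call them $0$ and $\infty$. Then $W=\bar C_0\oplus\bar C_\infty$. Put $U=\bar C_0$, and identify $\bar C_\infty$ with $U^*$ by $\xi(u)=\omega(\xi,u)$. Let $(u,\xi,z)$ denote the product, in this order, of the element of $B_0$ over $u$, the element of $B_\infty$ over $\xi$, and $z\in Z$. These triples multiply according to \eqref{heis}, which proves Theorem~\ref{group}.

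\section{Kantor Families for Heisenberg Groups}\label{ovals}

We keep these coordinates and assume that $q>2$. Put $J=U\cap\bar D_\infty$, so that $U=\bar A_0\oplus J$, and write the vectors of $U$ as $(y,x)$ with $y\in\F_q$ and $x\in J$. By Lemma~\ref{family}(iii), the $\bar A_k$ with $k\ne\infty$ project onto the $q^3$ one-dimensional subspaces of $U$ that are not contained in $J$. We may therefore take the indices other than $\infty$ to be the vectors $k\in J$, in such a way that $\bar A_k$ projects onto the span of $v_k=(1,k)$.

Each $\bar C_k$ is a totally isotropic complement to $U^*$. Hence
$$B_k=\{(u,S_ku,Q_k(u)):u\in U\},$$
where $S_k(u,u')=(S_ku)(u')$ is a symmetric bilinear form and
\begin{equation}\label{polar}
Q_k(u+u')=Q_k(u)+Q_k(u')+S_k(u,u').
\end{equation}
The subgroup $A_k$ is obtained by restricting $u$ to the span of $v_k$. We have $Q_0=0$, and Lemma~\ref{family}(ii) gives
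\begin{equation}\label{noncomm}
S_k(v_k,v_0)\ne0\qquad(k\ne0).
\end{equation}
For $y\ne0$, define
$$\Phi(y,x)=Q_{x/y}(y,x),\qquad R_{k,x}(y)=\Phi(y,yk+x)-Q_k(y,yk+x).$$
Note that $R_{k,0}=0$. To control $R_{k,x}$, we apply Lemma~\ref{two} at points other than $P$.

\begin{lem}\label{newcentres}
For all $k$ and all $h\in G$, the group $A_k^h$ is a central group at $c_k^h$.
\end{lem}

\begin{proof}
We may take $h=1$. The lines at distance $3$ from $c_k$ are the $L_j$ with $j\ne k$, the $N_k^g$ with $g\notin D_k$, and the $M_k^g$ with $g\in D_k$. The group $A_k$ fixes all of them, because $C_k$ is normal in $G$ and $D_k$ centralises $A_k$. The stabilisers in $G$ of their outer points are, respectively, $D_j$, groups $B_k^g$ with $g\notin D_k$, and the trivial group. Each meets $A_k$ trivially. In the second case, this is because $g^{-1}$ conjugates a non-trivial $a\in A_k$ to some $az$ with $1\ne z\in Z$, and $az\notin B_k$.
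\end{proof}

\begin{lem}\label{arc}
If $x\ne0$, then $R_{k,x}$ permutes $\F_q^*$, and every equation $R_{k,x}(y)=my+z$ has at most two solutions $y\in\F_q^*$.
\end{lem}

\begin{proof}
The points opposite $P$ that are collinear with $b_\infty$ are the $o^b$ with $b\in B_\infty$. So $o^{ab}$ is at distance $4$ from $b_\infty$ whenever $b\in B_\infty$ and $1\ne a\in A_l$ for some $l\in J$. These products $ab$ are precisely the triples $(u,\xi,\Phi(u))$ with $u\notin J$.

Put $u_0=(0,x)$ and $g=(u_0,0,Q_k(u_0)+z)$. Let $a_y$ be the element of $A_k$ over $yv_k$, and choose $h\in G$ with $[a_1,h]=m$. By \eqref{heis} and \eqref{polar},
$$a_y^hg=\bigl(u_0+yv_k,\ \ast\ ,\ Q_k(u_0+yv_k)+my+z\bigr).$$
As $y$ runs over $\F_q$, the images of $o$ under these elements form the orbit of $o^g$ under $A_k^{hg}$. No point of this orbit is collinear with $b_\infty$, since $u_0+yv_k\ne0$. Every solution $y$ of the equation gives a point of the orbit at distance $4$ from $b_\infty$.

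Suppose that $m\ne0$. Then $h\notin D_k$, so $o^g$ is opposite $c_k^{hg}$, and so is $b_\infty$. By Lemmas~\ref{newcentres} and~\ref{two}, there are at most two solutions.

Suppose that $m=0$, and take $h=1$. The orbit now consists of the points of $M_k^g$ other than $b_k^g$. The point $b_k^g$ is not collinear with $b_\infty$ either, as otherwise there would be a cycle of length $10$ through $P$. So just one point of $M_k^g$ is at distance $4$ from $b_\infty$, and there is at most one solution. If also $z=0$, then $g\in B_kb$ for some $b\in B_\infty$. In that case $b_k^g=b_k^b$ is joined to $b_\infty$ by a path of length $4$ through $o^b$, and there is no solution. Hence $R_{k,x}$ is injective and never zero.
\end{proof}

\begin{lem}\label{segre}
If $q$ is odd, then $R_{k,x}(y)$ is a scalar multiple of $1/y$. If $q$ is even, then it is a linear combination of $y^2,y^4,\dots,y^{q-2}$.
\end{lem}

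\begin{proof}
Assume that $x\ne0$, and write $R=R_{k,x}$. Adjoin to the graph of $R$ the points at infinity of the two coordinate axes. By Lemma~\ref{arc}, this gives an oval of $\mathsf{PG}(2,q)$ to which both axes are tangent. For odd $q$, every oval is a conic by Segre's theorem \cite{Segre}, so $yR(y)$ is constant.

For even $q$, we use a standard argument on hyperovals (see \cite[Chapter~8]{Hirschfeld}). The tangents of the oval are concurrent, so they all pass through the origin. Put $R(0)=0$. Then $R$ permutes $\F_q$, and no three points of its graph are collinear. Hence, for each $y_0$, the map $y\mapsto(R(y_0+y)-R(y_0))/y$ permutes $\F_q^*$, and its values add up to $0$. If we regard $R$ as a reduced polynomial, this sum is $R'(y_0)$. So $R'=0$.
\end{proof}

\section{The Proof of Theorem \ref{main}}\label{proofs}

We first determine the functions $Q_k$, still assuming that $q>2$. For a cubic form $F$ on $J$, write
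$$F(yk+x)=y^3F(k)+y^2F'_k(x)+yF''_k(x)+F(x),$$
where $F'_k$ is a linear form and $F''_k$ is a quadratic form in $x$.

\begin{thm}\label{cubic}
There is a cubic form $F$ on $J$, with no non-trivial zero, such that
$$Q_k(y,yk+x)=y^2F(k)+yF'_k(x)+F''_k(x)$$
for all $k,x\in J$ and $y\in\F_q$.
\end{thm}

\begin{proof}
For a function $f$ of a vector $u$, let $f^{(d)}(u)=-\sum_{\lambda\in\F_q^*}\lambda^{-d}f(\lambda u)$ be its homogeneous component of degree $d$ modulo $q-1$. By \eqref{polar}, $Q_k$ is the sum of a quadratic form and an additive function. (For even $q$, note that \eqref{polar} makes $S_k$ alternating.) Thus $Q_k^{(2)}$ is a quadratic form with polar form $S_k$. Every other non-zero component $Q_k^{(d)}$ is the $d$th power of a linear form, where $d\ne2$ is a power of $p$ with $1\le d<q$. Only these degrees and $2$ occur in $\Phi$. The function
$$R^{(d)}_{k,x}(y):=\Phi^{(d)}(y,yk+x)-Q^{(d)}_k(y,yk+x)=-\sum_{\lambda\in\F_q^*}\lambda^{-d}R_{k,\lambda x}(\lambda y)$$
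also satisfies the conclusion of Lemma~\ref{segre}.

We record what this means when $q$ is even and $d$ is a power of $2$ with $2\le d<q$. Consider the reduced polynomials
$$\phi(\epsilon)=\Phi^{(d)}(1,k+\epsilon x),\qquad r(\epsilon)=\phi(\epsilon)-Q_k^{(d)}(1,k+\epsilon x)=\sum_{m=1}^{q-1}r_m\epsilon^m.$$
Since $R^{(d)}_{k,x}(y)=y^dr(1/y)$, we obtain:
\begin{equation}\label{parity}
\text{if $r_m\ne0$, then either $m$ is even and $m<d$, or $m$ is odd and $m>d$.}
\end{equation}
Replacing $k$ by $k+\epsilon_0x$ replaces $\phi(\epsilon)$ by its translate $\phi(\epsilon_0+\epsilon)$.

\medskip\noindent\textbf{Step 1: the component of degree $2$.}
We claim that $R^{(2)}_{k,x}(y)=F_k(x)/y$ for some function $F_k$. This is Lemma~\ref{segre} if $q$ is odd. If $q$ is even, then by \eqref{parity} no translate of $\phi$ has a term of even degree at least $4$. A term of $\phi$ of odd degree $m\ge5$ would make the coefficient of $\epsilon^{m-1}$ in $\phi(\epsilon_0+\epsilon)$ a non-zero reduced polynomial in $\epsilon_0$. So $\deg\phi\le3$ and $r=r_3\epsilon^3$, which proves the claim.

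Put $F=F_0$. As $Q_0=0$, we have $\Phi^{(2)}(y,x)=F(x)/y$. Hence $F(\lambda x)=\lambda^3F(x)$, and
\begin{equation}\label{functional}
F(yk+x)=yQ_k^{(2)}(y,yk+x)+F_k(x)\qquad(y\ne0).
\end{equation}
Subtracting the instances of \eqref{functional} for two non-zero values of $y$ that differ by $1$, we see that $F(x+k)-F(x)$ has degree at most $2$ in $x$, for every $k$.

Take a monomial $x^{\mathbf m}$ of the reduced polynomial $F$. Its total degree $e$ is positive, and $e\equiv3\pmod{q-1}$. Let $p^a$ be the least power of $p$ that occurs in the base $p$ expansion of one of its exponents, say that of $x_1$. By Lucas' theorem, $k_1^{p^a}x^{\mathbf m}/x_1^{p^a}$ occurs in $F(x+k)-F(x)$, so $e-p^a\le2$. Either $e=p^a<q$, or $p^a\le e-p^a$ and so $e\le4$. The congruence now leaves only $e=3$, or $q=3$ and $e=1$. In the latter case we may replace $x_1$ by $x_1^3$. Hence $F$ is given by a cubic form.

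Putting $x=0$ in \eqref{functional} gives $Q_k^{(2)}(v_k)=F(k)$. So \eqref{functional} becomes
\begin{equation}\label{compare}
y^2\bigl(F'_k(x)-S_k(v_k,(0,x))\bigr)+y\bigl(F''_k(x)-Q^{(2)}_k(0,x)\bigr)=F_k(x)-F(x)
\end{equation}
for all $y\ne0$. It follows that $F_k=F$ if $q>3$, and that $F_k-F$ is linear if $q=3$.

\medskip\noindent\textbf{Step 2: the other components, for odd $q$.}
Let $d$ be a power of $p$ with $1\le d<q$. Write $R^{(d)}_{k,x}(y)=K_k(x)/y$, and put $K=K_0$ and $\alpha_k(x)=Q_k^{(d)}(0,x)$. Then $\Phi^{(d)}(y,x)=K(x)/y$, so $K$ is homogeneous of the even degree $d+1$. Since $Q_k^{(d)}$ is additive,
$$K(yk+x)=K(yk)+y\alpha_k(x)+K_k(x)\qquad(y\ne0).$$
Subtracting two instances whose values of $y$ differ by $\lambda$ shows that $K(x+\lambda k)-K(x)-\lambda\alpha_k(x)$ does not depend on $x$. Therefore
$$K(x+\lambda k)-K(x)-K(\lambda k)=\lambda\alpha_k(x)\qquad(\lambda\in\F_q),$$
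and in particular $K_k=K$. The symmetric function $K(x+k)-K(x)-K(k)$ is thus additive in $x$ and homogeneous of degree $1$ in $k$, so it is bilinear. As $K$ is even, it is a quadratic form. Hence $\Phi^{(d)}=0$ unless $d=1$.

We can now show that $F_k=F$ also when $q=3$. Take $d=1$ above, and put $f=F+K$ and $\ell=F_k-F$. Then $R_{0,x}(1)=f(x)$ and $R_{k,x}(1)=f(x)+\ell(x)$. By Lemma~\ref{arc}, neither $f$ nor $f+\ell$ has a non-trivial zero. Suppose that $\ell\ne0$. Then $f-\ell$ vanishes off the plane $\ell=0$. Having degree at most $3$, it is the product of $1-\ell^2$ and a function of degree at most $1$. So $f$ is linear on that plane and has a non-trivial zero there, a contradiction.

\medskip\noindent\textbf{Step 3: $F$ has no non-trivial zero.}
For every $q>2$ we now have $F_k=F$, so both coefficients on the left of \eqref{compare} vanish. Thus $Q_k^{(2)}$ is given by the formula in the theorem. Polarising, and using $F'_k(k)=3F(k)$, we find
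\begin{equation}\label{gradient}
S_k(v_k,(y,x))=-yF(k)+F'_k(x).
\end{equation}
By \eqref{noncomm}, it follows that $F(k)\ne0$ for $k\ne0$.

\medskip\noindent\textbf{Step 4: the components of degree at least $4$, for even $q$.}
Let $d$ be a power of $2$ with $4\le d<q$. Here $\phi-r$ involves only $1$ and $\epsilon^d$, and $r_1=0$ by \eqref{parity}. So no translate of $\phi$ has a linear term. Thus $\phi'=0$, and $\phi$ has only terms of even degree. For $k=0$ we have $\phi=r$, and \eqref{parity} gives
\begin{equation}\label{span}
\Phi^{(d)}(1,\epsilon x)\in\langle\epsilon^2,\epsilon^4,\dots,\epsilon^{d-2}\rangle.
\end{equation}

Everything proved so far remains true if we interchange the indices $0$ and $\infty$. This replaces $U$ by $U^*=\bar A_\infty\oplus J_*$. Here $\bar A_\infty$ is spanned by the functional $\eta:(y,x)\mapsto y$, and $J_*$ is the annihilator of $v_0$. Let $\Phi_*$ be the function that replaces $\Phi$. Since $S_k(u,u)=0$, the factors from $B_0$ and $B_\infty$ of an element of $A_k$ commute. So the central coordinate of that element is unchanged, and $\Phi_*(yS_kv_k)=\Phi(yv_k)$ for $k\ne0$ and $y\ne0$.

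Let $x\ne0$ and $\epsilon\ne0$. By \eqref{gradient},
$$S_{\epsilon x}v_{\epsilon x}=\epsilon^3F(x)\,(\eta+\epsilon^{-1}x_*),\qquad\text{where } x_*=F'_x/F(x)\in J_*.$$
Consequently
$$\Phi^{(d)}(1,\epsilon x)=F(x)^d\,\epsilon^{3d}\,\Phi_*^{(d)}(\eta+\epsilon^{-1}x_*).$$
Suppose that this function of $\epsilon$ is non-zero. Applying \eqref{span} to both sides, we find even integers $m$ and $m_*$ between $2$ and $d-2$ such that $q-1$ divides $3d-m-m_*$. But this number is even and lies strictly between $0$ and $2(q-1)$, while $q-1$ is odd. Hence $\Phi^{(d)}=0$.

\medskip\noindent\textbf{Step 5: conclusion.}
In all cases we now have $\Phi=\Phi^{(2)}+\Phi^{(1)}$. Let $x\ne0$ and $y\ne0$. By Lemma~\ref{arc},
$$\lambda^2F(x)/y+\lambda\Phi^{(1)}(y,x)=R_{0,\lambda x}(\lambda y)\ne0\qquad\text{for all }\lambda\in\F_q^*.$$
As $F(x)\ne0$, this forces $\Phi^{(1)}(y,x)=0$. Also $\Phi(y,0)=0$, so $\Phi=\Phi^{(2)}$. For $d\ne2$, the additive function $Q_k^{(d)}$ therefore vanishes on the span of $v_k$, and $R^{(d)}_{k,x}$ is the constant $-Q_k^{(d)}(0,x)$. The only constant allowed by Lemma~\ref{segre} is $0$. Hence $Q_k=Q_k^{(2)}$, as required.
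\end{proof}

\subsection*{Theorem \ref{main} and its proof}

\begin{quote}
\emph{An elation generalised hexagon of order $(s,s^3)$ is isomorphic to $\T(q,q^3)$, where $q=s$ is a prime power.}
\end{quote}

\begin{proof}
By Theorem~\ref{group}, $s$ is a prime power $q$. There is only one generalised hexagon of order $(2,8)$ \cite{CT}, so we may assume that $q>2$. Let $F$ be the form given by Theorem~\ref{cubic}.

The plane cubic curve $F=0$ has no $\F_q$-rational point. An absolutely irreducible cubic has such a point: this follows from the Hasse bound if it is smooth, and otherwise its unique singular point is rational. So does a cubic that contains a rational line. Hence our curve consists of three conjugate lines over $\F_{q^3}$. That is, $F$ is a scalar multiple of the norm of an $\F_q$-linear map $J\to\F_{q^3}$. This map is injective, and the norm is onto $\F_q$. We may therefore identify $J$ with $\F_{q^3}$ in such a way that $F$ is the norm.

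Theorem~\ref{cubic} now determines $Q_k$ and $S_k$, and hence $A_k$ and $B_k$, for all $k\in J$. The group $B_\infty$ consists of the triples $(0,\xi,0)$, and $A_\infty$ consists of those for which $\xi$ vanishes on $J$. Finally, $C_i=B_iZ$, and $D_i$ is the centraliser of $A_i$. So there is at most one elation generalised hexagon of order $(q,q^3)$ up to isomorphism, and $\T(q,q^3)$ is one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{prime}]
We use a Sylow count of the kind introduced by Frohardt \cite{Frohardt}. Since $pt$ is a square, $p$ divides $t$. Suppose that another prime $r$ divides $t$, and let $t_r$ be the $r$-part of $t$. A Sylow $r$-subgroup of $G$ has order $t_r^2$, and it meets some conjugate of each $B_i$ in a subgroup of order $t_r$. These $t+1$ subgroups intersect pairwise trivially, by Lemma~\ref{family}(i). So $(t+1)(t_r-1)\le t_r^2-1$, which gives $t\le t_r$, a contradiction. Thus $t$ is an odd power of $p$ with $p<t\le p^3$, and Theorem~\ref{main} applies.
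\end{proof}

\end{document}
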